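\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}

\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathcal{R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\priv}{priv}
\DeclareMathOperator{\cl}{cl}
\newcommand{\transenum}{\textsc{Trans-Enum}}
\newcommand{\domenum}{\textsc{Dom-Enum}}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1}}

\title{Enumerating minimal dominating sets in bipartite graphs
with quasi-polynomial delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is open whether the minimal dominating sets of a bipartite graph can be
listed with polynomial delay. The algorithm of Bonamy, Defrain, Heinrich,
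Pilipczuk, and Raymond takes time quadratic in the number of solutions, and
Castelo, Defrain, and Gomes obtained polynomial delay in chordal bipartite
graphs. We give a randomized algorithm with quasi-polynomial delay
$n^{O(\log^5 n)}$ for all $n$-vertex bipartite graphs. In particular, its total
time is linear in the number of solutions, up to this factor. The algorithm
never outputs a wrong or repeated set, and its list is complete with
probability at least $1-2^{-n}$. We also give a deterministic algorithm with
delay $2^{O(t)}n^{O(1)}$ for bipartite graphs whose induced matchings have at
most $t$ edges.

\smallskip\noindent\textbf{Keywords:} algorithmic enumeration, minimal
dominating sets, bipartite graphs, quasi-polynomial delay, solution graphs,
sequential method.
\end{abstract}

\section{Introduction}

A \emph{transversal} of a hypergraph is a set of vertices meeting all of its
edges. Listing the inclusion-wise minimal transversals, a task known as
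\transenum{}, is a central problem of algorithmic enumeration. Since there may
be exponentially many solutions, an algorithm is judged by how its total time
depends on their number $M$. A stricter measure is its \emph{delay}, the longest
time spent before the first output, between two outputs, or after the last one.
A bound on the delay in terms of the input size forces the total time to be
linear in $M$.

Fredman and Khachiyan~\cite{FK96} solved \transenum{} in time quasi-polynomial
in the sizes of the input and the output. Kobayashi, Kurita, and
Wasa~\cite{KKW26} recently showed that the Exponential Time Hypothesis excludes
a polynomial bound. Mary~\cite{Mar26} showed that its strong form excludes a
total time $M^{2-\varepsilon}n^{O(1)}$, even for edges of size at most
four.\footnote{Refutations of these hypotheses have since been announced;
see~\cite{KPS26}. The reductions remain valid. Our results rely on no
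hypothesis.}

A \emph{dominating set} of a graph is a transversal of its closed
neighborhoods. The problem \domenum{} of listing the minimal ones is equivalent
to \transenum{}, already in cobipartite graphs~\cite{KLMN14}. This has led to a
systematic study of graph classes. For example, polynomial delay is known for
split graphs~\cite{KLMN14}, chordal graphs~\cite{KLM15}, and graphs of bounded
degeneracy~\cite{EGM03}.

Bipartite graphs have resisted these efforts. Bonamy, Defrain, Heinrich,
Pilipczuk, and Raymond~\cite{BDH20} gave an algorithm with total time
$M^2n^{O(1)}$, which applies to all triangle-free graphs. As $M$ can be
exponential in $n$, this allows exponential time per solution. We know of no
published algorithm for bipartite graphs with subexponential delay. For chordal
bipartite graphs, the incremental-polynomial algorithm of Golovach et
al.~\cite{GHK16} was improved to polynomial delay by Castelo, Defrain, and
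Gomes~\cite{CDG25}. The latter also proved that the extension step of their
method becomes NP-hard in bipartite graphs. The following question is left open
in~\cite{CDG25}, and is still listed as open in~\cite{KKW26}.

\begin{question}\label{qu:main}
Does \domenum{} admit a polynomial-delay algorithm in bipartite graphs?
\end{question}

\myparagraph{Our results and techniques.}
We show that quasi-polynomial delay can be achieved in the whole class.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that, given an $n$-vertex bipartite graph,
outputs distinct minimal dominating sets with worst-case delay
$n^{O(\log^5 n)}$. With probability at least $1-2^{-n}$, it outputs all of them.
\end{theorem}

The total time is thus $M\cdot n^{O(\log^5 n)}$, which is $M^{1+o(1)}$ as soon
as $\log M=\omega(\log^6 n)$. We do not settle Question~\ref{qu:main} in
general. We do settle it for graphs whose induced matchings have size
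$O(\log n)$.

\begin{theorem}\label{thm:fpt}
There is a deterministic algorithm that, given an integer $t$ and an $n$-vertex
bipartite graph whose induced matchings have at most $t$ edges, enumerates its
minimal dominating sets with delay $2^{O(t)}n^{O(1)}$.
\end{theorem}

Both algorithms store their solutions, and so may use exponential space.

For Theorem~\ref{thm:main} we traverse a directed graph on the solutions, a
classical approach (see, e.g.,~\cite{SS02}). Its arcs guess polylogarithmically
many vertices. We do not prove that this graph is strongly connected. Instead,
we find enough starting points by means of a dichotomy. Let $\F$ be the family
of solutions from which a given solution can be reached.

If $\F$ is small, then one of its members has a description of about $\log M$
bits, and trying all descriptions finds it. The description is a fingerprint in
the spirit of Kleitman and Winston~\cite{KW82}.

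If $\F$ is large, we hit it by random sampling. We use the flipping operation
of Golovach, Heggernes, Kratsch, and Villanger~\cite{GHKV15} to show that the
members of $\F$ induce many different sets on one side of the bipartition, all
in a common closure system. Such a system can be sampled without being listed.
We complete each sampled set on the other side with a variant of the sequential
method of Eiter, Gottlob, and Makino~\cite{EGM03}. This completion is slow, but
the sampling rate is low enough to compensate.

\myparagraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation and parameters.
Section~\ref{sec:sequential} presents the variant of the sequential method, and
Section~\ref{sec:sampling} the sampling procedure. The solution graph and the
dichotomy are the subject of Section~\ref{sec:graph}. We prove
Theorem~\ref{thm:main} in Section~\ref{sec:algo} and Theorem~\ref{thm:fpt} in
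Section~\ref{sec:fpt}. Section~\ref{sec:discussion} lists open problems.

\section{Preliminary notions}\label{sec:prelim}

\myparagraph{Graphs and hypergraphs.}
Throughout, $G$ is a bipartite graph with vertex set $V$, sides $A$ and $B$,
and $n$ vertices. We assume that it has an edge. Every definition and statement
made for $A$ has a symmetric version for $B$. For $X\subseteq V$ we put
$N(X)=\bigcup_{v\in X}N(v)$, which may intersect $X$, and $N[X]=X\cup N(X)$.
Logarithms are binary.

We write $\Tr(\HH)$ for the family of minimal transversals of a hypergraph
$\HH$, and $\HH[R]$ for the hypergraph formed by the edges contained in $R$. A
hypergraph with no edge has $\emptyset$ as its only minimal transversal. An
edge $e$ is \emph{private} to $z\in T$ if $e\cap T=\{z\}$.

\myparagraph{Domination.}
We denote by $\D$ the family of minimal dominating sets of $G$, called
\emph{solutions}, and by $\D[C]$ the family of those contained in
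$C\subseteq V$. For $z\in Q\subseteq V$, the \emph{private neighbors} of $z$
with respect to $Q$ are the elements of
\[
\priv(Q,z)=\{p\in V: N[p]\cap Q=\{z\}\}.
\]
Those different from $z$ are \emph{external}. A dominating set is minimal if
and only if each of its vertices has a private neighbor. We will often use two
observations. If $\priv(Q,z)\neq\emptyset$, then every dominating subset of $Q$
contains $z$. If $D\subseteq Q$ is dominating, then no vertex of $Q\setminus D$
has a private neighbor with respect to $Q$.

For a solution $D$, let $D^+$ be the set of its vertices with a neighbor in
$D$. All their private neighbors are external. The other vertices of $D$ are
\emph{isolated in $D$}. We call $D\cap A$ the \emph{$A$-part} of $D$.

\myparagraph{Induced matchings.}
Let $\nu$ be the maximum number of edges in an induced matching of $G$.

\begin{lemma}\label{lem:nu}
The following hold.
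\begin{enumerate}
\item[(i)] If $X\subseteq A$ and each $x\in X$ has a neighbor adjacent to no
other vertex of $X$, then $|X|\le\nu$.
\item[(ii)] The graph $G$ has at least $2^\nu$ maximal independent sets.
\item[(iii)] Every solution $D$ has a subset $S$ of size at most $4\nu$ that
satisfies $N(S)=N(D)$ and contains every vertex of $D$ with an external private
neighbor.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the edges from $X$ to the given neighbors form an induced matching. For
(ii), choose one end of each edge of a maximum induced matching, and extend the
choice to a maximal independent set. For (iii), let $I$ be the set of vertices
of $D$ with no external private neighbor, and let $I'\subseteq I$ be minimal
with $N(I')=N(I)$. By (i), each of $D\setminus I$ and $I'$ has at most $\nu$
vertices on each side. Take $S=(D\setminus I)\cup I'$.
\end{proof}

We call a set $S$ as in (iii) a \emph{core} of $D$. Maximal independent sets
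are solutions, and they can be listed with polynomial delay~\cite{TIAS77}.

\myparagraph{Parameters.}
Let $k$ be an integer with $\nu\le k\le n$, to be chosen in
Section~\ref{sec:algo}. We put
\[
L=\lceil 2\log(n+1)\rceil,\qquad d=676L^5,\qquad w=\lceil 4kL/d\rceil .
\]
Then $169wL^4\le k+169L^4$, and hence
\begin{equation}\label{eq:budget}
2^{169wL^4}\le 2^k\cdot n^{O(d)}.
\end{equation}

\begin{lemma}\label{lem:hitting}
Consider at most $n$ subsets of a set of size at most $4k$, each with more than
$d$ elements. Then some set of at most $w$ elements meets them all.
\end{lemma}

\begin{proof}
Some element lies in at least a fraction $d/(4k)$ of the subsets not yet met.
After $w$ greedy choices, at most $ne^{-wd/(4k)}\le ne^{-L}<1$ subsets remain.
\end{proof}

\myparagraph{Restrictions.}
A \emph{block} is a set of the form $\{v\}$ or $N[p]\setminus\{z\}$, where
$v,p,z\in V$. A \emph{restriction of $C$ of order $t$} is a set obtained from
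$C$ by removing at most $t$ blocks. There are at most $(n^2+n+1)^t\le 2^{Lt}$
of them, and they can be listed in time $2^{Lt}(nt)^{O(1)}$.

\myparagraph{From batches to delay.}
We use the following standard buffering argument; see, e.g.,~\cite{CS19}.

\begin{lemma}\label{lem:doubling}
Suppose that a procedure, given $i\ge1$, returns a set of solutions in time at
most $iT$. Using at most $n+1$ calls to it, we can output distinct solutions
with delay $Tn^{O(1)}$. If each call returns either $\D$ or more than $i$
solutions, then all solutions are output.
\end{lemma}

\begin{proof}
Call the procedure for $i=1,2,4,\dots$ and store the solutions in a trie. After
the first call that returns at most $i$ solutions, output the remaining stored
solutions and halt. When a call with $i\ge2$ starts, more than $i/2$ solutions
are stored. During this call, output solutions at regular intervals so that the
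number of outputs rises from $\lfloor i/4\rfloor$ to $i/2$.
\end{proof}

\section{The sequential method with a varying order}\label{sec:sequential}

In this section, $\HH$ is a hypergraph on a set $U$ of at most $n$ vertices. It
has at most $n$ edges, all non-empty, and its minimal transversals have size at
most $k$.

The sequential method~\cite{EGM03} computes $\Tr(\HH[R])$ as $R$ grows from
$\emptyset$ to $U$ in a fixed order. It rests on the inequality
\begin{equation}\label{eq:mono}
|\Tr(\HH[R])|\le|\Tr(\HH)|.
\end{equation}
Indeed, for $T\in\Tr(\HH[R])$, the set $T\cup(U\setminus R)$ is a transversal
of $\HH$, and every minimal transversal inside it meets $R$ exactly in $T$.

The difficulty is that one step may add many vertices to a transversal. We show
that each minimal transversal admits an order in which all steps are small, and
that the prefixes of these orders come from a small family.

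Split $U$ into two nearly equal halves, and continue recursively down to
singletons. We call all the sets obtained, including $U$, \emph{intervals}. A
\emph{piece} is a set $J\cap e$, where $J$ is an interval and $e$ is an edge or
$U$. Let $\R$ be the family of unions of at most $wL$ pieces. There are fewer
than $2n(n+1)\le 2^{2L}$ pieces, so $|\R|\le 2^{2wL^2}$.

A \emph{state} is a pair $(R,T)$ with $T\in\Tr(\HH[R])$. A vertex $v\in R$ is
\emph{cheap} in this state if there is a state $(R\setminus\{v\},T')$ with
$T'\subseteq T$ and $|T\setminus T'|\le d$. \emph{Deleting} $v$ means moving to
such a state.

\begin{lemma}\label{lem:chain}
For every $T_0\in\Tr(\HH)$, one can go from $(U,T_0)$ to
$(\emptyset,\emptyset)$ by deleting cheap vertices, while only visiting states
$(R,T)$ with $R\in\R$.
\end{lemma}

\begin{proof}
Let $(R,T)$ be the current state. We always have $T\subseteq T_0$, so
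$|T|\le k$. Call an interval $J$ \emph{simple} if $R\cap J$ is a union of at
most $w$ pieces of the form $J\cap e$.

We first claim that $J$ is simple whenever $R\cap J$ contains no cheap vertex.
Choose a private edge $e_z\subseteq R$ for each $z\in T$, and let
$v\in R\cap J$. A minimal transversal of $\HH[R\setminus\{v\}]$ inside $T$
contains every $z$ with $v\notin e_z$. As $v$ is not cheap, the set
$\{z\in T:v\in e_z\}$ has more than $d$ elements. By Lemma~\ref{lem:hitting},
at most $w$ of the edges $e_z$ cover $R\cap J$. They are contained in $R$,
which proves the claim.

Define a procedure $\textsc{Clear}(J)$ as follows. If $J=\{v\}$, it deletes $v$
provided that $v\in R$ and $v$ is cheap. Otherwise, as long as $R\cap J$
contains a cheap vertex, it calls itself on the first half of $J$ and then on
the second. By induction on $|J|$, each iteration deletes a vertex, and the
procedure ends with no cheap vertex in $R\cap J$.

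We run $\textsc{Clear}(U)$. Initially $U$ is simple. The halves of a simple
interval are simple, an interval is simple when a call on it returns, and it
stays simple under deletions made outside of it. It follows by induction along
the execution that, whenever the procedure calls itself on a half of $J$, both
halves of $J$ are simple. Now consider the moment after a vertex $v$ is
deleted. The set $U\setminus\{v\}$ is partitioned into the halves not taken on
the way from $U$ to $\{v\}$. There are at most $\lceil\log n\rceil\le L$ of
them, and all are simple. Hence $R\in\R$.

In the final state no vertex is cheap. Every $v\in T$ is cheap, as witnessed by
$T\setminus\{v\}$, so $T=\emptyset$. Then every vertex of $R$ is cheap, so
$R=\emptyset$.
\end{proof}

\begin{corollary}\label{cor:sequential}
The family $\Tr(\HH)$ can be computed in time
$2^{2wL^2}\tau\cdot|\Tr(\HH)|$, where $\tau=n^{O(d)}$ depends only on $n$.
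\end{corollary}

\begin{proof}
Store $\R$ in a trie and search the states from $(\emptyset,\emptyset)$. From
$(R,T)$, visit each state $(R\cup\{v\},T\cup Z)$ with $R\cup\{v\}\in\R$ and
$|Z|\le d$. By Lemma~\ref{lem:chain}, all states $(U,T_0)$ are reached.
By~\eqref{eq:mono}, at most $|\R|\cdot|\Tr(\HH)|$ states are visited.
\end{proof}

\section{Sampling one side of a solution}\label{sec:sampling}

Fix a set $W\subseteq V$. We say that $W$ \emph{shields} a solution $D$
\emph{on $A$} if $W\cap D=\emptyset$ and every vertex of $D^+\cap A$ has a
private neighbor in $W$. We first describe these solutions.

For $X\subseteq A$, let $I(X)$ be the set of vertices $x\in X$ having no
neighbor $b\in W$ with $N(b)\cap X=\{x\}$. Put
\[
B(X)=B\setminus\bigl(W\cup N(I(X))\bigr),\qquad B_0(X)=B\setminus N(X).
\]
We call $X$ \emph{feasible} (for $W$) if every vertex of $A\setminus X$ has a
neighbor in $B(X)$. In that case, let $\HH_X$ be the hypergraph on $B$ whose
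edges are the sets $N(a)\cap B(X)$ for $a\in A\setminus(X\cup N(B_0(X)))$.
These edges are non-empty and avoid $B_0(X)$.

\begin{lemma}\label{lem:feasible}
If $X$ is feasible and $Y\in\Tr(\HH_X)$, then $X\cup B_0(X)\cup Y$ is a
solution and $|Y|\le\nu$. Distinct pairs $(X,Y)$ give distinct solutions, and
every solution shielded by $W$ on $A$ arises in this way.
\end{lemma}

\begin{proof}
The set $D=X\cup B_0(X)\cup Y$ is dominating by construction. The vertices of
$B_0(X)$ are isolated in $D$. So are those of $I(X)$, because
$Y\subseteq B(X)$. A vertex $x\in X\setminus I(X)$ has a neighbor $b\in W$ with
$N(b)\cap X=\{x\}$. As $b\notin B_0(X)\cup Y$, it is a private neighbor of $x$.
Finally, if $N(a)\cap B(X)$ is a private edge of $y\in Y$, then $a$ is an
external private neighbor of $y$. Thus $D$ is a solution, and $|Y|\le\nu$ by
Lemma~\ref{lem:nu}. We recover the pair as $X=D\cap A$ and $Y=D\cap N(X)$.

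Conversely, let $W$ shield $D$ on $A$, and put $X=D\cap A$ and $Y=D^+\cap B$.
The vertices of $I(X)$ are isolated in $D$, so $D\cap B\subseteq B(X)$. Hence
$X$ is feasible. Moreover $D\cap B=B_0(X)\cup Y$, so $Y$ is a transversal of
$\HH_X$. A private neighbor of $y\in Y$ yields a private edge of $y$, so $Y$ is
minimal.
\end{proof}

In particular, each feasible set can be completed to a solution with that
$A$-part in polynomial time.

Next we show that the feasible sets form a closure system. We represent them,
as is usual for such systems, by lexicographically least generators.

\begin{lemma}\label{lem:generators}
There is a family of subsets of $A$, called \emph{generators}, that is closed
under taking subsets, can be recognized in polynomial time, and is mapped
bijectively onto the feasible sets by a polynomial-time function $\cl$.
\end{lemma}

\begin{proof}
If $X\subseteq X'$, then $I(X)\subseteq I(X')$ and hence $B(X)\supseteq B(X')$.
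Starting from $X$, repeatedly add a vertex of $A\setminus X$ with no neighbor
in $B(X)$, and let $\cl(X)$ be the result. It is feasible. By the inclusion
above, each added vertex belongs to every feasible superset of $X$. So $\cl(X)$
is the least feasible superset of $X$.

Give the $j$th vertex of $A$ the weight $2^j$. The generator of a feasible set
$X$ is the set $\Gamma$ of least weight with $\cl(\Gamma)=X$. It is obtained by
scanning $X$ by decreasing weight and discarding each vertex whose removal
preserves the closure. This also gives a recognition algorithm.

Let $\Gamma$ be a generator and $\Gamma'\subseteq\Gamma$. If $\Gamma'$ is not a
generator, then a lighter set $\Gamma''$ has the same closure as $\Gamma'$. But
then $(\Gamma\setminus\Gamma')\cup\Gamma''$ is lighter than $\Gamma$ and has
the same closure as $\Gamma$, a contradiction.
\end{proof}

By backtracking, the generators lying between a given generator and a given
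superset of it can be listed with polynomial delay. Given $C\supseteq V\setminus W$
and an integer $\ell\ge 1$, the procedure $\textsc{Sample}(C,W,A,\ell)$ runs as
follows.
\begin{enumerate}
\item Put each vertex of $A$ in $A_1$ or $A_2$, independently and uniformly at
random.
\item For $j=1,2$, list the generators $\Gamma\subseteq A_j$, and mark each
pair $(j,\Gamma)$ independently with probability $2^{-\ell}$.
\item For each marked pair $(j,\Gamma)$, list the generators $\Gamma'$ with
$\Gamma'\cap A_j=\Gamma$.
\item For each such $\Gamma'$, let $X=\cl(\Gamma')$. If
$X\cup B_0(X)\subseteq C$, compute $\Tr(\HH_X)$ by
Corollary~\ref{cor:sequential} and return the corresponding solutions.
\end{enumerate}
All returned solutions lie in $\D[C]$, since $B(X)$ avoids $W$.

\begin{lemma}\label{lem:sample}
Let $g$ be the number of feasible subsets of $A$.
\begin{enumerate}
\item[(i)] In expectation, Steps 2 and 3 list at most
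$2(n+1)^\ell+4g2^{-\ell}$ generators.
\item[(ii)] In expectation, the calls to Corollary~\ref{cor:sequential} take
total time at most $2^{1-\ell+2wL^2}\tau\cdot|\D[C]|$.
\item[(iii)] If a family of solutions shielded by $W$ on $A$ has more than
$9\cdot4^\ell$ distinct $A$-parts, then one of its members is returned with
probability at least $7/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
In expectation, a generator $\Gamma$ is listed $2^{1-|\Gamma|}$ times in Step~2
and $2^{1-\ell}$ times in Step~3. At most $(n+1)^\ell$ generators have size at
most $\ell$, and (i) follows. By Lemma~\ref{lem:feasible}, the sum of
$|\Tr(\HH_X)|$ over all feasible $X$ passing the test of Step~4 is at most
$|\D[C]|$. This gives (ii).

For (iii), fix the partition and consider the generators of the given
$A$-parts. Each is determined by its intersections with $A_1$ and $A_2$. So for
some $j$ they have more than $3\cdot2^\ell$ distinct intersections with $A_j$.
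These intersections are generators, and none is marked with probability at most
$e^{-3}<1/8$. If one is marked, a member of the family is returned by
Lemma~\ref{lem:feasible}.
\end{proof}

\section{The solution graph}\label{sec:graph}

Let $E$ be a solution, $v\in V$, and $Z\subseteq V$ with $|Z|\le d+1$. Put
\begin{gather*}
Q_0=(E\setminus\{v\})\cup Z,\qquad Q=Q_0\cup(V\setminus N[Q_0]),\\
\sigma(E,v,Z)=Z\cup\{z\in Q:\priv(Q,z)\neq\emptyset\}.
\end{gather*}
If $D=\sigma(E,v,Z)$ is a solution, we draw an arc $E\to D$. The out-neighbors
of $E$ can be computed in time $n^{O(d)}$.

For the rest of the section, fix $C\subseteq V$. We call a family
$\F\subseteq\D[C]$ \emph{ancestral} if it is non-empty and contains every
$E\in\D[C]$ such that $E\to D$ for some $D\in\F$. Our aim is to find a member
of every ancestral family.

\myparagraph{Small families.}
Let $D$ be a solution. A set $F\subseteq V\setminus D$ is \emph{harmless} for
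$D$ if every vertex of $D$ has a private neighbor with respect to $D\cup F$. In
that case $\D[D\cup F]=\{D\}$. For $v\notin D\cup F$, put
\[
K_v=\{z\in D:\priv(D\cup F\cup\{v\},z)=\emptyset\}.
\]

\begin{lemma}\label{lem:exchange}
Let $S$ be a core of $D$, let $F$ be harmless for $D$, and let
$v\notin D\cup F$. If $K_v\neq\emptyset$ and $|K_v\cap S|\le d$, then there is
a solution $E\subseteq D\cup F\cup\{v\}$ with $E\neq D$ and $E\to D$.
\end{lemma}

\begin{proof}
Removing one vertex of $K_v$ from $D\cup F\cup\{v\}$ leaves a dominating set.
Let $E$ be a solution inside it. Then $E\neq D$ and
$D\setminus K_v\subseteq E$. We compute $\sigma(E,v,Z)$ for $Z=K_v\cap S$.

We have $S\subseteq Q_0\subseteq D\cup F$. Since $N(S)=N(D)$, every vertex
outside $D$ lies in $N[Q_0]$. A vertex $a\in D\setminus Q_0$ lies outside the
core, so $\priv(D,a)=\{a\}$. As $F$ is harmless, $a$ has no neighbor in
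$D\cup F$, and thus $a\notin N[Q_0]$. Consequently
$D\subseteq Q\subseteq D\cup F$. The vertices of $Q$ with a private neighbor
are then exactly those of $D$, and $\sigma(E,v,Z)=D$.
\end{proof}

The next proof starts with a well-known halving argument;
see~\cite{KLRS96}.

\begin{lemma}\label{lem:small}
If $\F$ is ancestral, then there are $D\in\F$ and a restriction $C'$ of $C$ of
order $\lfloor\log|\F|\rfloor+w$ such that $\D[C']=\{D\}$.
\end{lemma}

\begin{proof}
While at least two members of $\F$ remain, choose a vertex that belongs to some
but not all of them, and keep the smaller of the two resulting classes. This
gives a set $R$ of at most $\log|\F|$ vertices and a member $D$ such that no
other member meets $R$ in $D\cap R$.

Remove from $C$ the block $\{v\}$ for each $v\in R\setminus D$. For each
$z\in R\cap D$, also remove a block $N[p]\setminus\{z\}$ with
$p\in\priv(D,z)$. The resulting set $C_0$ contains $D$, and every dominating
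subset of $C_0$ meets $R$ in $D\cap R$. As $\F$ is ancestral, no
$E\in\D[C_0]$ other than $D$ satisfies $E\to D$.

Let $S$ be a core of $D$, and let $F$ be a maximal harmless subset of
$C_0\setminus D$. For each $v\in C_0\setminus(D\cup F)$, maximality gives
$K_v\neq\emptyset$, and so $|K_v\cap S|>d$ by Lemma~\ref{lem:exchange}. By
Lemma~\ref{lem:hitting}, a set $S'\subseteq S$ of size at most $w$ meets all
these sets $K_v$.

For each $z\in S'$, choose $p_z\in\priv(D\cup F,z)$ and remove the block
$N[p_z]\setminus\{z\}$ from $C_0$. This block avoids $D\cup F$, and it contains
every $v$ with $z\in K_v$. What remains is therefore $C'=D\cup F$, and
$\D[C']=\{D\}$.
\end{proof}

\myparagraph{Large families.}
Let $D\in\D[C]$, $x\in D^+\cap A$, and $P=\priv(D,x)$. Note that
$P\subseteq B\setminus D$. Put
\[
K(D,x)=\{y\in D^+\cap B:\priv(D,y)\subseteq N(P)\}.
\]
We say that $x$ is \emph{light} in $D$ if $P\subseteq C$ and $|K(D,x)|\le d$.
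The set $(D\setminus\{x\})\cup P$ is dominating. \emph{Flipping} $x$ means
passing to a solution inside this set. This is a version of the operation
introduced in~\cite{GHKV15}.

\begin{lemma}\label{lem:flip}
Let $E$ be obtained from $D\in\D[C]$ by flipping a light vertex $x\in A$. Then
$E\in\D[C]$ and $E\to D$. Moreover, $E\cap A=(D\cap A)\setminus\{x\}$ and
$E\setminus D=P$. The vertices of $P$, as well as the isolated vertices of $D$,
belong to $E$ and are isolated in it.
\end{lemma}

\begin{proof}
The only neighbor in $D$ of a vertex of $P$ is $x$. So the vertices of $P$ and
the isolated vertices of $D$ are isolated in $(D\setminus\{x\})\cup P$, and
they belong to $E$.

Let $Z=K(D,x)\cup\{x\}$. Every $z\in D\setminus Z$ has a private neighbor with
respect to $D\cup P$. Indeed, if $z$ is isolated in $D$, it remains isolated.
If $z\in D^+\cap A$, its private neighbors lie in $B\setminus P$ and remain
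private. If $z\in D^+\cap B$, this is the definition of $K(D,x)$. Hence
$D\setminus Z\subseteq E$. It follows that $E\cup Z=D\cup P$ and
$\sigma(E,x,Z)=D$. The other assertions are immediate.
\end{proof}

In particular $E^+\subseteq D^+\setminus\{x\}$, so every sequence of flips of
light vertices is finite. Such flips never leave an ancestral family.

\begin{lemma}\label{lem:shield}
If $D\in\D[C]$ has at most $m$ light vertices in $A$, then there is a
restriction $C'$ of $C$ of order $w+m$ such that $V\setminus C'$ shields $D$
on $A$.
\end{lemma}

\begin{proof}
Remove from $C$ one private neighbor of each light vertex in $A$. Vertices with
a private neighbor outside $C$ need no attention. Every other
$x\in D^+\cap A$ satisfies $|K(D,x)|>d$. Since $|D^+\cap B|\le k$,
Lemma~\ref{lem:hitting} gives a set $Y\subseteq D^+\cap B$ of size at most $w$
meeting all these sets $K(D,x)$. For each $y\in Y$, remove a block
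$N[q_y]\setminus\{y\}$ with $q_y\in\priv(D,y)$. This block avoids $D$, and it
contains a private neighbor of $x$ whenever $y\in K(D,x)$.
\end{proof}

We can now prove the dichotomy. Let
\[
t_1=w,\qquad t_2=10wL^2,\qquad t_3=169wL^3,\qquad \ell(t)=2Lt+2wL^2.
\]
Note that $\ell(t_1)\le3wL^2$ and $20wL^3\le\ell(t_2)\le21wL^3$.

\begin{proposition}\label{prop:dichotomy}
Every ancestral family $\F$ satisfies one of the following.
\begin{enumerate}
\item[(a)] There are $D\in\F$ and a restriction $C'$ of $C$ of order $t_3$ with
$\D[C']=\{D\}$.
\item[(b)] There are $t\in\{t_1,t_2\}$, a restriction $C'$ of $C$ of order $t$,
and a side of $G$, such that the members of $\F$ shielded by $V\setminus C'$ on
this side have more than $9\cdot4^{\ell(t)}$ distinct parts on this side.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that (b) fails, and put $m=9wL^2$. We have
$2^{Lt}\cdot9\cdot4^{\ell(t)}\le2^{3\ell(t)}$ and $w+m\le t_2$. So
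Lemma~\ref{lem:shield} yields two bounds.
\begin{itemize}
\item The members of $\F$ with no light vertex in $B$ have at most
$2^{3\ell(t_1)}\le2^m$ distinct $B$-parts.
\item The members of $\F$ with at most $m$ light vertices in $A$ have at most
$2^{3\ell(t_2)}$ distinct $A$-parts.
\end{itemize}

We claim that from any $D\in\F$, at most $m$ flips of light vertices of $A$
lead to a member with at most $m$ light vertices in $A$. Build a binary tree
whose nodes are pairs $(E,\Pi)$ with $E\in\F$ and $\Pi\subseteq A$, starting
from $(D,\emptyset)$. If $E$ has a light vertex in $A\setminus\Pi$, choose one,
say $x$. The node then has the two children $(E',\Pi)$ and
$(E,\Pi\cup\{x\})$, where $E'$ results from flipping $x$. Otherwise the node is
a leaf. The tree is finite, and all chosen vertices lie in $D^+\cap A$. At each
leaf, flip light vertices of $B$ until none is left, and call the result
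$E^*\in\F$.

Distinct leaves give distinct $B$-parts $E^*\cap B$. To see this, fix
$p_x\in\priv(D,x)$ for each $x\in D^+\cap A$. Along a branch the $A$-part only
shrinks, and $x$ is the only neighbor of $p_x$ in $D\cap A$. So $p_x$ remains
an external private neighbor of $x$ until $x$ is flipped. If $x$ is flipped,
then $p_x$ enters as an isolated vertex and survives all later flips. Flips of
vertices of $B$ add no vertex of $B$. Thus $p_x\in E^*$ if and only if $x$ was
flipped on the branch. When two branches separate at $x$, one flips $x$ and the
other never does.

By the first bound, the tree has at most $2^m$ leaves, and so it has a leaf
$(E,\Pi)$ of depth at most $m$. The light vertices of $E$ in $A$ belong to
$\Pi$, and $|\Pi|\le m$. This proves the claim.

By the claim and Lemma~\ref{lem:flip}, every $A$-part of a member of $\F$
arises from a set counted in the second bound by adding at most $m$ vertices.
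So there are at most $2^{3\ell(t_2)}(n+1)^m\le2^{4\ell(t_2)}$ such $A$-parts.
The same holds for $B$ by symmetry. Hence
$\log|\F|\le8\ell(t_2)\le168wL^3$, and Lemma~\ref{lem:small} gives (a).
\end{proof}

\section{Quasi-polynomial delay}\label{sec:algo}

We first list $\D[C]$ within a prescribed time budget.

\begin{proposition}\label{prop:bounded}
There is a randomized algorithm that, given $C\subseteq V$ and $i\ge2^k$, runs
in time $i\cdot n^{O(d)}$ and either returns a set of solutions or answers
``large''. With probability at least $1-2^{-3n}$, one of the following holds:
\begin{itemize}
\item it returns more than $i$ solutions of $G$;
\item it returns $\D[C]$;
\item it answers ``large'', and $|\D[C]|>i$.
\end{itemize}
\end{proposition}

\begin{proof}
A \emph{round} runs $\textsc{Sample}(C,V\setminus C',\cdot,\ell(t))$ on both
sides, for each $t\in\{t_1,t_2\}$ and each restriction $C'$ of $C$ of order
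$t$. This makes at most $2^{Lt+1}$ runs for each $t$. We impose two limits.
\begin{itemize}
\item A run may list at most
\[
q_t=2^{Lt+6}\bigl(2(n+1)^{\ell(t)}+4i2^{-\ell(t)}\bigr)
\]
generators. If it exceeds this limit, we list up to $i+1$ feasible sets for
this run's side and set $W$. If there are $i+1$ of them, we complete them to
distinct solutions, return these, and halt. Otherwise the round is
\emph{aborted}.
\item If the calls to Corollary~\ref{cor:sequential} in the round exceed a
total time of $128i\tau$, the round is aborted.
\end{itemize}

The algorithm performs $10n$ independent rounds. If at least half are aborted,
it answers ``large''. Otherwise it takes as \emph{seeds} all solutions found in
the completed rounds. It adds one seed inside each dominating restriction of
$C$ of order $t_3$, found greedily. It then searches the solution graph within
$\D[C]$ from the seeds, and returns the solutions reached. The search stops as
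soon as more than $i$ solutions are known.

\emph{Running time.} As $2Lt\le\ell(t)$ and $2(n+1)\le2^L$, the number of
generators listed in a round for a given $t$ is
$O(2^{Lt}q_t)=O(2^{L\ell(t)}+i)$. By~\eqref{eq:budget}, both $2^{L\ell(t)}$ and
$2^{Lt_3}$ are at most $i\cdot n^{O(d)}$. The search expands at most $i$
solutions. The total time is thus $i\cdot n^{O(d)}$.

\emph{Correctness.} We compare each round with the round that uses the same
random choices and has no limits. Observe that, among $10n$ independent events
of probability at most $1/8$, at least half occur with probability at most
$2^{10n}8^{-5n}=2^{-5n}$.

Suppose that $|\D[C]|\le i$. The first limit can only abort a round through a
run with at most $i$ feasible sets. By Lemma~\ref{lem:sample}(i) and Markov's
inequality, such a run exceeds $q_t$ with probability at most $2^{-Lt-6}$. The
sum over all runs is at most $1/16$. By Lemma~\ref{lem:sample}(ii), the calls
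to Corollary~\ref{cor:sequential} take expected time at most $8i\tau$ per
round. So they exceed the second limit with probability at most $1/16$. A round
is therefore aborted with probability at most $1/8$, and a wrong answer
``large'' has probability at most $2^{-5n}$.

The only other possible error is that the search ends with at most $i$
solutions and misses some $D\in\D[C]$. Here we make no assumption on
$|\D[C]|$. Let $\F$ be the family of solutions from which $D$ can be reached
within $\D[C]$. It is ancestral, it does not depend on the random choices, and
the error implies that it contains no seed. In case (a) of
Proposition~\ref{prop:dichotomy} this is impossible. In case (b), a round
without limits misses $\F$ with probability at most $1/8$, by
Lemma~\ref{lem:sample}(iii). At least half of the rounds were completed, and
they all missed $\F$. This has probability at most $2^{-5n}$.

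Summing over $D$, the probability of an error is at most
$(2^n+1)2^{-5n}\le2^{-3n}$.
\end{proof}

It remains to turn the answer ``large'' into many solutions. We use a
self-reduction of the kind that relates total and incremental time for
\transenum{}~\cite{BI95}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We describe the procedure required by Lemma~\ref{lem:doubling}. Given $i$, list
up to $i+1$ maximal independent sets. If there are more than $i$, return them.
Otherwise we know their number $\mu$, and we set $k=\lfloor\log\mu\rfloor$.
Then $2^k\le i$, and $\nu\le k\le n$ by Lemma~\ref{lem:nu}.

Call Proposition~\ref{prop:bounded} with $C=V$, and if it returns a set, return
that set. Otherwise we maintain a set $C$ for which the answer was ``large'',
and call the proposition on $C\setminus\{v\}$ for each $v\in C$. If a call
returns more than $i$ solutions, we return them. If a call answers ``large'',
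we replace $C$ with the corresponding set $C\setminus\{v\}$ and repeat. If
neither happens, we return the union of the sets obtained.

Suppose that no call errs. In the last case $|\D[C]|>i\ge1$, so $C$ is not
itself a solution. Hence $\D[C]=\bigcup_{v\in C}\D[C\setminus\{v\}]$, and we
return more than $i$ solutions. Thus the procedure returns either $\D$ or more
than $i$ solutions.

The procedure makes at most $n^2+1$ calls, and always takes time
$i\cdot n^{O(d)}$. Lemma~\ref{lem:doubling} gives the delay
$n^{O(d)}=n^{O(\log^5n)}$. Overall there are at most $(n+1)(n^2+1)\le4^n$
calls, so one of them errs with probability at most $2^{-n}$.
\end{proof}

\section{Graphs with small induced matchings}\label{sec:fpt}

When $\nu$ is small, color coding~\cite{AYZ95} lets us match the two parts of a
solution directly. A family of subsets of $V$ is \emph{$s$-universal} if, for
all disjoint $P,Q\subseteq V$ with $|P|+|Q|\le s$, some member contains $P$ and
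avoids $Q$. Naor, Schulman, and Srinivasan~\cite{NSS95} construct such a family
deterministically in time $2^{O(s)}n^{O(1)}$.

Let $W,R\subseteq V$. For a subset $X$ of either side that is feasible for $W$,
put $X^1=(X\setminus I(X))\cap R$ and $X^0=X\setminus X^1$. Two feasible sets
$X\subseteq A$ and $Y\subseteq B$ \emph{match} if $X^1\cup Y^1$ avoids $W$ and
\[
\bigl(X^0,\;B\setminus N(X)\bigr)=\bigl(A\setminus N(Y),\;Y^0\bigr).
\]

\begin{lemma}\label{lem:match}
If $X$ and $Y$ match, then $X\cup Y$ is a solution. Conversely, given a
$6\nu$-universal family, every solution arises in this way for some members $W$
and $R$ of the family.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ match. Then $X\cup Y$ is dominating, and the vertices of
$X^0\cup Y^0$ are isolated in it. A vertex $x\in X^1$ has a neighbor $b\in W$
with $N(b)\cap X=\{x\}$. We have $b\notin Y^1$ because $b\in W$, and
$b\notin Y^0$ because $b\in N(X)$. So $b$ is a private neighbor of $x$. The
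same argument applies to $Y^1$.

Conversely, let $D$ be a solution with core $S$, and put $X=D\cap A$ and
$Y=D\cap B$. Choose $W$ avoiding $S$ and containing a private neighbor of each
vertex of $D^+$. Choose $R$ containing $D^+$ and avoiding the isolated vertices
of $D$ that have an external private neighbor. By Lemma~\ref{lem:nu}, each
choice constrains at most $6\nu$ vertices.

The vertices of $I(X)$ are isolated in $D$, so $S\cap B\subseteq B(X)$. As
$N(S)=N(D)$, the set $X$ is feasible. An isolated vertex of $D$ in
$X\setminus I(X)$ has an external private neighbor, and thus lies outside $R$.
Hence $X^1=D^+\cap A$, which is contained in $S$ and avoids $W$, and
$X^0=A\setminus N(Y)$. By symmetry, $X$ and $Y$ match.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
We again use Lemma~\ref{lem:doubling}. Given $i$, consider each pair $W,R$ from
a $6t$-universal family, and list the feasible sets of both sides using
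Lemma~\ref{lem:generators}. If one side has more than $i$, complete $i+1$ of
them to solutions and return these.

Otherwise, discard the sets $X$ with $X^1\cap W\neq\emptyset$, on both sides.
Each side of the matching equation depends on only one of $X$ and $Y$. So,
after sorting, we can list the matching pairs with polynomial delay. For fixed
$W$ and $R$ they give distinct solutions, and we stop and return them if there
are more than $i$.

If we never stop early, we have found $\D$ by Lemma~\ref{lem:match}. The time
is $i\cdot2^{O(t)}n^{O(1)}$.
\end{proof}

\section{Discussion}\label{sec:conclusion}

We have shown that the minimal dominating sets of a bipartite graph can be
listed in quasi-polynomial time per solution. In particular, no lower bound of
the form $M^{1+\varepsilon}$ on the total time of randomized algorithms can
come from bipartite graphs with $M=2^{n^{\Omega(1)}}$ solutions.

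Question~\ref{qu:main} remains open. The quasi-polynomial factor comes from
guessing $d$ vertices along each arc, and we need $d$ to be polylogarithmic so
that there are only about $2^k$ restrictions to try. Reaching polynomial delay
would therefore require a new idea. Theorem~\ref{thm:fpt} suggests matching the
two sides of a local change instead of guessing it.

We also ask whether Theorem~\ref{thm:main} can be made deterministic, and
whether it holds with polynomial space. Finally, it would be interesting to
extend it to triangle-free graphs, where the quadratic bound of~\cite{BDH20}
applies. There we know no analogue of the closure system of
Section~\ref{sec:sampling}.

\end{document}
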